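\documentclass[11pt]{article}
\usepackage[a4paper,margin=28mm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}

\title{A direct proof of the Kaiser--Sereni--Yilma theorem\\ on Petersen subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $G$ consist of two disjoint cycles and a perfect matching $M$ between them. Kaiser, Sereni and Yilma proved that if $e\in M$ lies on every $4$-cycle that uses two edges of $M$, then the two cycles, the edge $e$ and four further edges of $M$ form a subdivision of the Petersen graph. We give a short self-contained proof in which the four edges are read off from one extremal choice. It needs no induction, no auxiliary graph and no structure theorem.
\end{abstract}

\section{Introduction}

Graphs are finite and simple. A \emph{marked permutation graph} is a pair $(G,M)$, where $G$ is a cubic graph and $M$ is a perfect matching such that $G-M$ consists of two cycles $C$ and $D$, both chordless in $G$. Thus every edge of $M$ joins $C$ to $D$. We call these edges \emph{spokes}. An \emph{$M$-$C_4$} is a $4$-cycle using two spokes. An \emph{$M$-$P_{10}$} is a subdivision of the Petersen graph formed by $C$, $D$ and five spokes.

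\begin{theorem}[Kaiser, Sereni and Yilma {\cite[Theorem 2]{KSY}}]\label{main}
Let $(G,M)$ be a marked permutation graph on at least six vertices, and let $e\in M$. If $e$ is contained in every $M$-$C_4$, then $e$ is contained in an $M$-$P_{10}$.
\end{theorem}

This extends two earlier results, which we quote from \cite{KSY}. An argument of Ellingham \cite{E} gives an $M$-$C_4$ or an $M$-$P_{10}$ in every marked permutation graph. Goldwasser and Zhang \cite{GZ} improved this to two copies of $M$-$C_4$ or an $M$-$P_{10}$.

\paragraph{Known proofs.}
The proof in \cite{KSY} introduces a crossing graph on the spokes other than $e$. One lemma converts its induced four-vertex paths into Petersen subdivisions, and another interprets its twin vertices in $G$. These are combined with the characterization of cographs by twins \cite[Theorem 11.3.3]{BLS}, in an induction with two different reductions.

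We know of no other proof of Theorem~\ref{main} as stated. However, once the spokes are numbered as in the first paragraph of our proof, the theorem becomes a known fact about permutations:
\begin{quote}
$(*)$ If a permutation of $1,\dots,m$, with $m\ge2$, has no two adjacent entries that differ by $1$, then it has four entries in the relative order $2413$ or $3142$.
\end{quote}
So a fair comparison must include the proofs of $(*)$. It follows from the recursive decomposition of the permutations avoiding these two patterns; see Bose, Buss and Lubiw \cite{BBL}. The simplest self-contained proofs we know are the following two.
\begin{itemize}
\item Ghys \cite[chapter ``Intersecting polynomials'']{Gh} first shows that a permutation of length at least $3$ avoiding both patterns maps some proper nontrivial interval onto an interval. To do so he studies the shortest initial segment containing all values between the first two entries, and then the gaps in its set of values. He deduces $(*)$ by induction.
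\item Bagno, Eisenberg, Reches and Sigron \cite[Theorem 3.9]{BERS} classify the ways in which deleting an entry can create adjacent entries that differ by $1$. They then argue by induction, applying the induction hypothesis to two different deletions.
\end{itemize}

\paragraph{What is new.}
Our contribution is the proof, not the statement of Theorem~\ref{main} or of $(*)$. We take the \emph{last} pair of adjacent entries such that no earlier entry has a value between them. This pair, the next entry and two witnesses already contain the pattern. Ghys also starts from an adjacent pair, namely the first one, and our case $c<a$ below parallels a step of his proof. Choosing the last such pair removes both his interval lemma and his induction. Nothing is deleted or decomposed, and no earlier result is used.

\section{Proof of Theorem~\ref{main}}

The word \emph{between} will always mean strictly between in numerical value.

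Number the spokes $0,1,\dots,m$ in their order around $D$, with $e=0$. Here $m\ge2$. Let $0,p_1,\dots,p_m$ be their order around $C$. For $1\le i<m$ we have $|p_i-p_{i+1}|\ge2$, since otherwise the spokes $p_i$ and $p_{i+1}$ would lie on an $M$-$C_4$ avoiding $e$.

Choose the largest $i<m$ such that
\[
\text{none of } p_1,\dots,p_i \text{ lies between } p_i \text{ and } p_{i+1}.
\]
This is possible because $i=1$ qualifies. Put $a=p_i$ and $b=p_{i+1}$. Numbering the spokes in the other direction around $D$ preserves betweenness on $\{1,\dots,m\}$, so we may assume $a<b$.

Take an integer $d$ with $a<d<b$. By the choice of $i$, it comes after $b$ in the sequence $p_1,\dots,p_m$. Hence $c=p_{i+2}$ exists, and by the maximality of $i$ some $x\in\{p_1,\dots,p_i\}$ lies between $b$ and $c$. If $c$ were between $a$ and $b$, then so would be $x$, contrary to the choice of $i$. Thus $d$ comes after $c$, and there are two cases.
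\begin{itemize}
\item If $c<a$, then $a,b,c,d$ occur in this order, and $b>d>a>c$.
\item If $c>b$, then $x,a,c,d$ occur in this order, and $a<d<x<c$. (Here $x\ne a$ and $d<x$, because $x>b$.)
\end{itemize}
In either case, call the four spokes $e_1,e_2,e_3,e_4$ in order of occurrence. Then $C$ meets $e,e_1,e_2,e_3,e_4$ in this cyclic order, while $D$, in one of its two directions, meets them in the cyclic order $e,e_2,e_4,e_1,e_3$. These are the pentagon and the pentagram of the Petersen graph. So $C$, $D$ and these five spokes form an $M$-$P_{10}$ containing $e$. \qed

\section{The counting bound}

Kaiser, Sereni and Yilma also show that a marked permutation graph with $n\ge40$ vertices and no $M$-$C_4$ has at least $n/2-4$ copies of $M$-$P_{10}$ \cite[Proposition 9]{KSY}. They exchange one spoke at a time, using two further lemmas on crossing graphs. A suitable exchange also follows from Theorem~\ref{main} applied to six spokes. This shortens the proof, weakens the hypothesis and removes the restriction on $n$.

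\begin{corollary}\label{count}
Let $(G,M)$ be a marked permutation graph on $n$ vertices that contains an $M$-$P_{10}$. Then every spoke lies in an $M$-$P_{10}$, and there are at least $n/2-4$ copies of $M$-$P_{10}$. In particular, this holds if $G$ has at most one $M$-$C_4$.
\end{corollary}

\begin{proof}
Let $S$ be the set of five spokes of an $M$-$P_{10}$, and let $f\in M\setminus S$. Delete all spokes outside $S\cup\{f\}$ and suppress the vertices of degree two. This gives a marked permutation graph $(G',S\cup\{f\})$. The graph $G'-f$ is a subdivision of the Petersen graph, so it has no $4$-cycle. Hence Theorem~\ref{main} applies to $f$ in $G'$. Restoring the suppressed vertices, we obtain an $M$-$P_{10}$ of $G$ that contains $f$ and no other spoke outside $S$. The $n/2-5$ choices of $f$ give distinct copies, and $S$ gives one more.

For the last assertion, apply Theorem~\ref{main} to a spoke of the unique $M$-$C_4$, or to any spoke if there is no $M$-$C_4$.
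\end{proof}

\begin{thebibliography}{9}

\bibitem{BERS}
E. Bagno, E. Eisenberg, S. Reches and M. Sigron,
On the poset of king-non-attacking permutations,
\emph{European J. Combin.} 87 (2020), 103119.
Numbering as in arXiv:1905.02387.

\bibitem{BBL}
P. Bose, J. F. Buss and A. Lubiw,
Pattern matching for permutations,
\emph{Inform. Process. Lett.} 65 (1998), 277--283.

\bibitem{BLS}
A. Brandst\"adt, V. B. Le and J. P. Spinrad,
\emph{Graph Classes: A Survey}, SIAM, Philadelphia, 1999.

\bibitem{E}
M. N. Ellingham,
Petersen subdivisions in some regular graphs,
\emph{Congr. Numer.} 44 (1984), 33--40.

\bibitem{Gh}
\'E. Ghys,
\emph{A Singular Mathematical Promenade}, ENS \'Editions, Lyon, 2017.
arXiv:1612.06373.

\bibitem{GZ}
J. L. Goldwasser and C.-Q. Zhang,
Permutation graphs and Petersen graph,
\emph{Ars Combin.} 51 (1999), 240--248.

\bibitem{KSY}
T. Kaiser, J.-S. Sereni and Z. B. Yilma,
Multiple Petersen subdivisions in permutation graphs,
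\emph{Electron. J. Combin.} 20(1) (2013), \#P37.
Numbering as in arXiv:1204.1989.

\end{thebibliography}
\end{document}
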